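\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}[section]
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill{\bf Q.E.D.}\medskip}
\newcommand{\Cn}{\mathbf{C}}
\newcommand{\Rn}{\mathbf{R}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{center}
{\Large\bf Finite determinantal KP $\tau$-functions:\\[3pt]
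completeness, uniqueness and regularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\begin{small}
We prove a converse to the finite Grassmannian construction of KP $\tau$-functions of Balogh, Fonseca and Harnad. Every solution of the single KP equation whose $\tau$-function is an exponential polynomial in $x$ is shown to be given by the determinantal formula of Gekhtman and Kasman. No genericity is assumed, and the dependence on $y$ and $t$ may be any holomorphic one. The determinant has a unique normal form, which has the least possible size and is determined by the solution at one instant of time. All solutions of the rank-1 condition, with arbitrary Jordan forms, reduce to this normal form. A solution in this class that is real and nonsingular at a single time is shown to be a soliton from the totally nonnegative Grassmannian.
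\end{small}

\section{Introduction}

\subsection{Finite determinantal $\tau$-functions}

The KP equation
\begin{equation}\label{KP}
(4u_t-6uu_x-u_{xxx})_x=3u_{yy},\qquad u=2\p_x^2\log\tau,
\end{equation}
is the first member of a hierarchy with flow variables $\tb=(t_1,t_2,\dots)$, where $(t_1,t_2,t_3)=(x,y,t)$. We take all but finitely many $t_i$ to be zero, and write $\xi(\tb,z):=\sum_i t_iz^i$ and $\p:=\p_x$. Two $\tau$-functions are \emph{gauge equivalent} if their ratio is $c\,e^{\sum s_it_i}$, with constants $c\neq0$ and $s_i$.

Gekhtman and Kasman \cite{GK1,GK2} showed that
\begin{equation}\label{GK}
\tau^f_{(A,B,C)}(\tb)=\det\big(Ae^{\xi(\tb,B)}C^T\big)
\end{equation}
is a $\tau$-function of the hierarchy whenever, for some square matrix $D$ and vectors $\vf,\vg$, the \emph{rank-1 condition}
\begin{equation}\label{rank1}
AB-D^TA=\vf\vg^T
\end{equation}
holds. Balogh, Fonseca and Harnad \cite{BFH} extended this to
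\begin{equation}\label{genGK}
\tau^f_{(A,B,C,D,F)}(\tb)=\det\big(Fe^{-\xi(\tb,D^T)}Ae^{\xi(\tb,B)}C^T\big).
\end{equation}
Their main result \cite[Theorem 3.5]{BFH} derives (\ref{GK}) from a finite dimensional subquotient of the Sato--Segal--Wilson Grassmannian. It covers the generic data: $B$ and $D$ have disjoint spectra and one Jordan block for each eigenvalue, and $\vf,\vg$ are generic. The remaining cases were deferred to a sequel.

It is convenient to describe these solutions without choosing bases. An \emph{exponential polynomial} is a finite sum $\sum_\lambda p_\lambda(x)e^{\lambda x}$ with polynomial coefficients; the $\lambda$ that occur are its \emph{frequencies}. For a space $V$ of exponential polynomials with basis $f_1,\dots,f_n$, put
\begin{equation}\label{tauV}
\tau_V(\tb):=\Wr\big(e^{\xi(\tb,\p)}f_1,\dots,e^{\xi(\tb,\p)}f_n\big)(0),\qquad u_V:=2\p_{t_1}^2\log\tau_V,
\end{equation}
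where $\Wr$ is the Wronskian, and $\tau_V=1$ if $V=0$. Let $h_V$ be the monic polynomial of least degree with $h_V(\p)V=0$, and let $N:=\deg h_V$.

In the basis $\{x^{\nu-1}e^{\beta x}/(\nu-1)!\}$ of $\ker h_V(\p)$, the operator $\p$ is an $N\times N$ Jordan matrix $B$. The functionals $f\mapsto f^{(a)}(0)$, $0\le a<n$, are the rows of a confluent Vandermonde matrix $A(B)$, and the $f_j$ are the rows of an $n\times N$ matrix $C$. Thus
\begin{equation}\label{normal}
\tau_V(\tb)=\det\big(A(B)e^{\xi(\tb,B)}C^T\big),
\end{equation}
which, within a constant factor, is the $\tau$-function of \cite[Theorem 3.5]{BFH}. We call $V$ \emph{reduced} if it contains no pure exponential $e^{\beta x}$, and then call (\ref{normal}) a \emph{normal form}.

\subsection{The converse problem and the regularity problem}

Every determinant (\ref{GK}) or (\ref{genGK}) is an exponential polynomial in $x$. Our main result, Theorem \ref{main}, is that this property characterizes them, even among solutions of the single equation (\ref{KP}). If $\tau(\cdot,y,t)$ is an exponential polynomial for each $(y,t)$ and $u$ solves (\ref{KP}), then $u=u_V$ for exactly one reduced $V$. The frequencies may be rationally independent, and may a priori depend on $y$ and $t$. Theorem \ref{normalthm} complements this by reducing all data satisfying (\ref{rank1}) to normal form, and shows that the normal form is the smallest representation (\ref{GK}).

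Converse statements were known for $\tau$ polynomial in $x$ \cite{Kr1,Sh,W}, and for solutions with one or two periods in $x$ \cite{Kr2}. These rest on Calogero--Moser systems of finitely many particles, which are not available for incommensurate frequencies. Finite exponential sums solving the bilinear KP equation are the subject of \cite{AFMS,FM}, where the support is a simplex, a cube or a Delaunay polytope of small dimension. The closest earlier result is that of Krichever and Shiota \cite{KS}. They proved that $u$ is algebro-geometric when $\tau$ comes from a section of a line bundle on an abelian variety. From \cite{Kr3,KS} we take the idea of constructing a formal wave function by showing inductively that certain residues vanish. Their global analysis on the abelian variety is replaced here by differential algebra, and by a matrix pencil which shows that the wave function is polynomial in the spectral parameter.

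Our second result concerns real solutions. As recalled in \cite[Section 1.3]{BFH}, the soliton with distinct real $\beta_j$ is nonsingular if $C$ is totally nonnegative. Kodama and Williams \cite[Theorem 12.1]{KW} proved the converse, for generic real $\beta_j$, under the hypothesis of regularity for all $t$, by analysing the limit $t\to-\infty$. Finding necessary conditions for regularity on one $(x,y)$-plane was left open by Boiti, Pempinelli, Pogrebkov and Prinari \cite{BPPP}; see also \cite{BPP}. Theorem \ref{regular} shows that regularity at any one time forces total nonnegativity. It also forces the eigenvalues of $B$ to be real and simple, so that this need not be assumed.

\subsection{Examples}

\begin{example}\label{ex1}{\bf An exponential sum that is not a soliton.}\rm\
Let $\beta_1,\dots,\beta_4$ be distinct, $f:=\sum_je^{\beta_jx+\beta_j^2y+\beta_j^3t}$ and $f_0:=f|_{y=t=0}$. The space $V=\spn\{f_0,f_0',f_0'',xf_0\}$ is reduced, since no nonzero polynomial of degree at most $2$ vanishes at three of the $\beta_j$. Under the flows, $xf_0$ becomes $xf+2yf'+3tf''$. Column operations therefore give
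\[
\tau_V(x,y,t)=\det\big(f^{(a)},\ f^{(a+1)},\ f^{(a+2)},\ af^{(a-1)}\big)_{a=0,\dots,3}.
\]
This is a finite sum of pure exponentials in $(x,y,t)$ with constant coefficients. Yet $h_V=\prod_j(z-\beta_j)^2$. By Theorems \ref{normalthm} and \ref{main}, $u_V$ is not given by any triple satisfying (\ref{rank1}) with $B$ diagonalizable. Jordan blocks are thus needed even to describe the pure exponential sums that solve (\ref{KP}).
\end{example}

\begin{example}{\bf The whole plane is needed for regularity.}\rm\
The reduced spaces $\spn\{x^2\}$, $\spn\{x,x^2\}$ and $\spn\{x^2,x^3\}$ give, respectively,
\[
\tau_V=x^2+2y,\qquad \tau_V=x^2-2y,\qquad \tau_V=x^4+12y^2-12xt.
\]
The first two have no real zeros in the half-planes $y>0$ and $y<0$. At $t=0$ the third has exactly one real zero. So not even one point may be omitted from the plane in Theorem \ref{regular}.
\end{example}

Section 2 derives the normal form, Section 3 proves completeness and uniqueness, and Section 4 treats real regular solutions. The Appendix shows that the frequencies can be taken to be constant.

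\section{Normal form of the finite determinants}

\subsection{Reduction}

The identity
\begin{equation}\label{wr}
\Wr(f_1,\dots,f_n,e^{\beta x})=e^{\beta x}\Wr\big((\beta-\p)f_1,\dots,(\beta-\p)f_n\big)
\end{equation}
shows that if $e^{\beta x}\in V$, then $\tau_V$ is a constant multiple of $e^{\xi(\tb,\beta)}\tau_{V'}$, where $V':=(\p-\beta)V$. Here $\dim V'=\dim V-1$, and $h_{V'}$ divides $h_V/(z-\beta)$. Repeating this step leads to a reduced space with a gauge equivalent $\tau$-function. We call this process \emph{reduction}.

\subsection{Arbitrary solutions of the rank-1 condition}

The following uses the controllability decomposition familiar from linear systems theory.

\begin{theorem}\label{normalthm}
Let $A$, of size $n'\times N'$, and $B,D$ be any matrices satisfying (\ref{rank1}).
\begin{enumerate}
\item[(a)] Every nonzero function (\ref{GK}) or (\ref{genGK}) is gauge equivalent to $\tau_V$ for a reduced space $V$.
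\item[(b)] In the case (\ref{GK}), $h_V$ divides the minimal polynomial of $B$, and $n=\dim V$, $N=\deg h_V$ satisfy
\[
n\le n',\qquad N-n\le N'-n'.
\]
If both are equalities, $(A,B,C)$ differs from the normal form only by changes of basis.
\end{enumerate}
\end{theorem}

The space $V$ is unique, by Proposition \ref{unique} below.

\medskip
\begin{proof}
If (\ref{genGK}) is nonzero, $F$ has full row rank. Let the columns of $F^\perp$ be a basis of $\ker F$. Then $\det(FX)$ is a fixed nonzero multiple of $\det(X\,|\,F^\perp)$, for all $X$ of the appropriate size. Hence (\ref{genGK}) is a constant multiple of
\[
e^{-\tr\xi(\tb,D)}\det\big(\hat Ae^{\xi(\tb,\hat B)}\hat C^T\big),\qquad
\hat A=(A\,|\,I),\quad \hat B=B\oplus D^T,\quad \hat C^T=C^T\oplus F^\perp .
\]
Since $\hat A\hat B-D^T\hat A=\vf\,(\vg^T\,|\,0)$, it suffices to treat (\ref{GK}).

Let $U:=\spn\{(D^T)^j\vf\}_{j\ge0}$ have dimension $m$ and codimension $d=n'-m$. Let $\bar A$ be $A$ followed by the projection to $\Cn^{n'}/U$, and let $\bar D$ be the map induced by $D^T$ on this quotient. Then $\bar AB=\bar D\bar A$, so $Z:=\ker\bar A$ is $B$-invariant and
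\[
\bar Ae^{\xi(\tb,B)}C^T=e^{\xi(\tb,\bar D)}\bar AC^T.
\]
Since (\ref{GK}) is nonzero, $\bar AC^T$ is onto, and $\dim Z=N'-d$. After column operations, the first $m$ columns $c_1,\dots,c_m$ of $C^T$ lie in $Z$. The matrix in (\ref{GK}) is then block triangular. Its determinant is a constant times $e^{\tr\xi(\tb,\bar D)}$ times the determinant of the $m$ vectors $Ae^{\xi(\tb,B)}c_j\in U$. If $m=0$ we may take $V=0$.

Otherwise choose $\theta\in U^*$ with $\theta((D^T)^j\vf)=\delta_{j,m-1}$ for $0\le j<m$. The forms $\theta(D^T)^j$, $0\le j<m$, are a basis of $U^*$. By (\ref{rank1}) and induction, $\theta(D^T)^jA=\theta AB^j$ on $Z$ for these $j$. The map
\[
\iota(c):=\theta Ae^{xB}c,\qquad c\in Z,
\]
intertwines $B$ with $\p$. The last determinant is therefore a constant multiple of $\tau_{V_0}$, where $V_0:=\spn\{\iota(c_j)\}$. Here $\dim V_0=n'-d$, $\deg h_{V_0}\le N'-d$, and $h_{V_0}$ divides the minimal polynomial of $B$. Reduction of $V_0$ gives (a), the divisibility and the two inequalities.

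If $n=n'$, then $d=0$ and $V=V_0$. The image of $\iota$ is $\p$-invariant and contains $V$, so it contains $\ker h_V(\p)$. If also $N=N'$, then $\iota$ is an isomorphism onto this space, and it carries $(A,B,C)$ to the normal form.
\end{proof}

\section{From the KP equation to finite Grassmannians}

\subsection{The ring of exponential polynomials}

Let $K$ be the field of meromorphic functions on a polydisc in $(y,t)$, or on a disc in $y$ alone. Let $\Lambda\subset\Cn$ be a finitely generated subgroup, and put
\[
R:=K[x][\,e^{\lambda x}:\lambda\in\Lambda\,],\qquad L:=\text{the field of fractions of }R.
\]
Since $R\cong K[x,X_1^{\pm1},\dots,X_r^{\pm1}]$, it is a unique factorization domain. A prime denotes $\p=\p_x$. Note that $\p:R\to R$ is onto, with kernel $K$.

\begin{lemma}\label{simple}
\begin{enumerate}
\item[(a)] The only $\p$-stable ideals of $R$ are $0$ and $R$. In particular, no prime element $\pi$ divides $\pi'$.
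\item[(b)] If $\mathcal M\subset L$ is a nonzero $\p$-stable $R$-submodule, $\eta\in L$ and $\eta'\in\mathcal M$, then $\eta\in\mathcal M$. In particular, the kernel of $\p$ on $L$ is $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A suitable product of operators $\p-\lambda$ takes any nonzero element of $R$ to a unit $c\,e^{\lambda x}$. This gives (a). For (b), the ideal $\{a\in R:a\eta\in\mathcal M\}$ is nonzero. It is $\p$-stable, because $a'\eta=(a\eta)'-a\eta'$. So it contains $1$. The last assertion is the case $\mathcal M=R$.
\end{proof}

For $f\in R$, let $\deg_xf$ be its degree as a polynomial in $x$. For each injective homomorphism $\ell:\Lambda\to\Rn$, let $\deg_\ell f$ be the largest value of $\ell$ on the frequencies of $f$. These degrees are additive on products, and so extend to $L$. None of them is raised by $\p_x$, $\p_y$ or $\p_t$. Define the ring of \emph{bounded} elements
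\[
\OO:=\{f\in L:\ \deg_xf\le0\ \text{ and }\ \deg_\ell f\le0\ \text{ for all }\ell\}.
\]
It is a $K$-algebra, is stable under the three derivations, and contains all logarithmic derivatives of nonzero elements of $L$. It does not contain $x$.

\begin{lemma}\label{bounded}
\begin{enumerate}
\item[(a)] $\OO\cap R=K$, and $\OO\cap\tau^{-1}R$ is finite dimensional over $K$ for each nonzero $\tau\in R$.
\item[(b)] If $g\in L$ and $g'\in\OO$, then $g\in\OO+Kx$.
\item[(c)] If $g\in\OO$ and $g'\in K$, then $g'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f\in R\cap\tau\OO$. Then $\deg_xf\le\deg_x\tau$. The injective $\ell$ are dense in $\mathrm{Hom}(\Lambda,\Rn)$, so the frequencies of $f$ lie in the convex hull of those of $\tau$ in $\Lambda\otimes\Rn$. This hull contains finitely many points of $\Lambda$. Taking $\tau=1$ gives $\OO\cap R=K$.

(b) Suppose $\deg_\ell g>0$. The leading term of $g$ is then $r(x)e^{\lambda x}$, with $0\ne r\in K(x)$ and $\lambda\ne0$. Since $r'+\lambda r\neq0$, we get $\deg_\ell g'>0$, a contradiction.

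Next expand $g=a_dx^d+a_{d-1}x^{d-1}+\cdots$, with $a_d\neq 0$ and coefficients in the field $L_0$ generated over $K$ by the exponentials. If $d\ge1$, then $a_d'=0$, so $a_d\in K$. If $d\ge2$, then also $(a_{d-1}+d\,a_dx)'=0$, which is impossible because $x\notin L_0$. So either $d\le0$ and $g\in\OO$, or $d=1$ and $g-a_1x\in\OO$.

(c) Here $g-g'x\in K$, so $g'x\in\OO$.
\end{proof}

\subsection{Intertwining operators and uniqueness}

Fix a nonzero $\tau\in R$. Put $\sigma:=\log\tau$ and $u:=2\sigma''$; all derivatives of $\sigma$ lie in $\OO$. Let $K_0:=\{c\in K:\p_yc=0\}$, and define
\[
H:=\p_y-\p^2-u,\qquad H_0:=\p_y-\p^2,\qquad \II(u):=\{P\in\OO[\p]:HP=PH_0\}.
\]
For $P=\sum_{j=0}^np_j\p^{n-j}$, the condition $HP=PH_0$ reads
\begin{equation}\label{rec}
2p_{j+1}'=Hp_j,\qquad -1\le j\le n,
\end{equation}
where $p_j:=0$ for $j<0$ and $j>n$.

\begin{lemma}\label{intertwine}
The leading coefficient of a nonzero $P\in\II(u)$ lies in $K_0$. If $P$ is monic, then
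\begin{equation}\label{p1}
p_1=-\sigma'+c,\qquad c\in K_0.
\end{equation}
If $\II(u)\ne0$, it has a unique monic element $P$ of least order, and $\II(u)=P\,K_0[\p]$. In particular, $\II(0)=K_0[\p]$.
\end{lemma}

\begin{proof}
By (\ref{rec}), $p_0\in K$ and $(2p_1+2p_0\sigma')'=\p_yp_0$. Lemma \ref{bounded}(c) gives $\p_yp_0=0$. If $p_0=1$, it follows that $c:=p_1+\sigma'\in K$. The next equation is
\[
2p_2'=c_y+\big(\sigma''+(\sigma')^2-\sigma_y-2c\sigma'\big)',
\]
so $c_y=0$ for the same reason. Finally, $\II(u)$ is a right $K_0[\p]$-module whose leading coefficients lie in $K_0$. The remaining assertions follow by division with remainder.
\end{proof}

\begin{proposition}\label{unique}
A reduced space $V$ is determined by the function $u_V(\cdot,\cdot,t_0)$, for any one value of $t_0$.
\end{proposition}

\begin{proof}
The operator $e^{t_0\p^3}$ is invertible on exponential polynomials and preserves reducedness, so we may take $t_0=0$. Suppose two reduced spaces give the same $u$. Let $K$ be the field of meromorphic functions of $y$, so that $K_0=\Cn$, and let $\Lambda$ contain the frequencies of both spaces.

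Let $V$ be either space, and let $P_V$ be the monic operator of order $n=\dim V$ with kernel $e^{y\p^2}V$. It is a product of factors $\p-w_j$, with each $w_j$ the logarithmic derivative of a ratio of Wronskians. Hence $P_V\in\OO[\p]$. Its second coefficient is $-\p\log\tau_V$, so $HP_V-P_VH_0$ is an operator in $x$ of order less than $n$. This operator annihilates $e^{y\p^2}V$, and is therefore zero.

By Lemma \ref{intertwine}, $P_V=P\,q(\p)$ with $q\in\Cn[z]$ monic, where $P$ depends only on $u$. A root $\beta$ of $q$ would give $e^{\beta x}\in V$. So $P_V=P$ for both spaces, and each is the kernel of $P$ at $y=0$.
\end{proof}

\subsection{Construction of the wave function}

From now on, $\Omega\subset\Cn^2$ is a domain and $\tau\not\equiv0$ is holomorphic on $\Cn\times\Omega$. We assume that $\tau(\cdot,y,t)$ is an exponential polynomial for each $(y,t)\in\Omega$, and that $u$ solves (\ref{KP}). The next lemma is proved in the Appendix.

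\begin{lemma}\label{constant}
After shrinking $\Omega$ to a suitable polydisc and multiplying $\tau$ by a factor $e^{\lambda(y,t)x}$, we have $\tau\in R$ for some $\Lambda\subset\Cn$, and
\begin{equation}\label{potKP}
4u_t-6uu_x-u_{xxx}=6\sigma_{xyy}.
\end{equation}
\end{lemma}

We make this normalization, which does not change $u$. If $\tau$ is a unit of $R$, then $u=0$, so we assume that it is not.

Let $\pi$ be a prime factor of $\tau$, and let $\mathbb F$ be the field of fractions of $R/(\pi)$. Taylor expansion in $x$,
\[
f\longmapsto\sum_{j\ge0}\big(\p^jf\bmod\pi\big)\frac{\e^j}{j!},
\]
is a ring homomorphism $R\to\mathbb F[[\e]]$. Since $\pi\nmid\pi'$, the image of $\pi$ has order exactly $1$. The map therefore extends to an embedding $L\subset\mathbb F((\e))$, under which the order in $\e$ is the order of vanishing at $\pi$.

The derivation $\p_y-(\pi_y/\pi_x)\p_x$ annihilates $\pi$, and so induces a derivation $\delta$ of $\mathbb F$. We also denote $\delta$ by a dot. Let $s\in\mathbb F$ be the class of $-\pi_y/\pi_x$, which is the velocity of the zero. Comparing Taylor coefficients shows that
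\[
\p_x=\p_\e,\qquad \p_y=\delta-s\,\p_\e .
\]
There is a similar formula for $\p_t$.

\begin{lemma}\label{CM}
Each prime factor of $\tau$ is simple, and at each of them
\begin{equation}\label{cm}
u=-2\e^{-2}+v+w\e+\cdots,\qquad\text{with}\quad \dot s+2w=0.
\end{equation}
\end{lemma}

\begin{proof}
If $\pi$ has multiplicity $m$, then $u=-2m\e^{-2}+v+w\e+\cdots$. Write (\ref{KP}) as
\[
(3u^2+u_{xx})_{xx}+3u_{yy}-4u_{xt}=0.
\]
The coefficient of $\e^{-6}$ gives $12m^2-12m=0$, so $m=1$. The three terms then contribute $-24w$, $-12\dot s$ and $0$ to the coefficient of $\e^{-3}$.
\end{proof}

Let $S\subset L$ be the ring of elements having no pole at any prime factor of $\tau$. Then $S\cap R[\tau^{-1}]=R$. Put
\[
E:=\OO\cap\tau^{-1}R.
\]

\begin{lemma}\label{primitive}
Let $f\in\OO\cap\tau^{-2}R$, and suppose that its expansion at each prime factor of $\tau$ has no $\e^{-1}$ term. Then $f=2\zeta'+b$ for some $\zeta\in E$ and $b\in K$.
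\end{lemma}

\begin{proof}
Put $\eta:=-f\tau/\tau'$. At each prime factor, $f=a\e^{-2}+O(1)$ and $\eta=-a\e^{-1}+O(1)$. Hence $f-\eta'\in S$.

Apply Lemma \ref{simple}(b) to the module $R[\tau^{-1}]+S$. It gives $g\in R[\tau^{-1}]$ with $\eta-g\in S$. The poles of $g$ are at most simple, so $g\in\tau^{-1}R$. Moreover $f-g'\in S\cap R[\tau^{-1}]=R$. After adding an element of $R$ to $g$, we have $f=g'$. By Lemma \ref{bounded}(b), $g=2\zeta+bx$ with $\zeta\in\OO$ and $b\in K$, and then $\zeta\in E$.
\end{proof}

\begin{lemma}\label{formal}
There exist $\phi=1+\sum_{j\ge1}\zeta_jz^{-j}$, with all $\zeta_j\in E$, and $b\in K[[z^{-1}]]$ such that
\begin{equation}\label{wave}
(H-2z\p-b)\phi=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\phi=1+\sum_{1\le j\le m}\zeta_jz^{-j}$ and $b=\sum_{0\le j<m}b_jz^{-j}$ have been found, with
\begin{equation}\label{approx}
(H-2z\p-b)\phi=fz^{-m}+O(z^{-m-1}).
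\end{equation}
For $m=0$ this holds with $\phi=1$, $b=0$ and $f=-u$. Clearly $f\in\OO\cap R[\tau^{-1}]$.

At a prime factor of $\tau$, write $\phi=a_{-1}\e^{-1}+a_0+a_1\e+\cdots$, and put $\tilde s:=s+2z$ and $\tilde v:=v+b$. By (\ref{cm}), the left side of (\ref{approx}) is $r_2\e^{-2}+r_1\e^{-1}+r_0+\cdots$, where
\[
r_2=\tilde sa_{-1}+2a_0,\qquad
r_1=\dot a_{-1}+2a_1-\tilde va_{-1},\qquad
r_0=\dot a_0-\tilde sa_1-\tilde va_0-wa_{-1}.
\]
It follows that
\[
\dot r_2-\tilde vr_2-\tilde sr_1-2r_0=(\dot s+2w)a_{-1}=0.
\]
By (\ref{approx}), each $r_i$ is $O(z^{-m})$. The identity then shows that $2zr_1=O(z^{-m})$. Thus $f$ has a pole of order at most $2$, with no $\e^{-1}$ term. Lemma \ref{primitive} gives $f=2\zeta_{m+1}'+b_m$, which completes the inductive step.
\end{proof}

\begin{proposition}\label{exist}
The module $\II(u)$ is nonzero.
\end{proposition}

\begin{proof}
Define $\Theta_0,\Theta_1:E\to L/\tau^{-1}S$ by $\Theta_0\zeta=H\zeta$ and $\Theta_1\zeta=\zeta'$. Both are $K$-linear, since $H(c\zeta)-cH\zeta=c_y\zeta\in\tau^{-1}S$ for $c\in K$. By Lemma \ref{bounded}(a), $E$ is finite dimensional and
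\[
\ker\Theta_1=E\cap S=\OO\cap R=K.
\]
The matrix pencil $\Theta_0-2z\Theta_1$ therefore has rank at least $\dim E-1$ over $K(z)$. By (\ref{wave}), it annihilates $\phi$. Its kernel is thus a line defined over $K(z)$. This line is spanned by a vector $\Phi\in E[z]$ whose coordinates in a basis of $E$ are coprime polynomials. We have $\Phi=\gamma\phi$ with $\gamma\in K((z^{-1}))$, and may normalize so that
\[
\Phi=z^n+p_1z^{n-1}+\dots+p_n.
\]

Now $(H-2z\p)\Phi=\tilde b\,\Phi$, where $\tilde b:=b+\gamma_y/\gamma\in K[[z^{-1}]]$. The left side is a polynomial in $z$. So the product of $\tilde b$ with each coordinate of $\Phi$ is a polynomial. By coprimality $\tilde b$ is a polynomial, and hence $\tilde b\in K$.

The coefficient of $z^n$ gives $\tilde b=-2(p_1+\sigma')'$, so $\tilde b=0$ by Lemma \ref{bounded}(c). The equation $(H-2z\p)\Phi=0$ is the system (\ref{rec}). Hence $\p^n+p_1\p^{n-1}+\dots+p_n\in\II(u)$.
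\end{proof}

\subsection{The completeness theorem}

\begin{theorem}\label{main}
Let $\Omega\subset\Cn^2$ be a domain. Let $\tau\not\equiv0$ be holomorphic on $\Cn\times\Omega$, and an exponential polynomial in $x$ for each $(y,t)\in\Omega$. Then $u=2\p_x^2\log\tau$ solves the KP equation (\ref{KP}) if and only if
\[
u=u_V=2\p_x^2\log\det\big(A(B)\,e^{xB+yB^2+tB^3}C^T\big)
\]
for a reduced space $V$. This space is unique. Every triple satisfying (\ref{rank1}) that gives the same $u$ through (\ref{GK}) obeys the conclusions of Theorem \ref{normalthm}(b) with this $V$.
\end{theorem}

\begin{proof}
That $u_V$ solves (\ref{KP}) is classical, and is a case of \cite{GK1}. The last two assertions follow from Proposition \ref{unique} and Theorem \ref{normalthm}. It remains to construct $V$. If $u=0$ we take $V=0$. Otherwise let $P$ be the monic element of least order $n$ in $\II(u)$.

\emph{The kernel of $P$.} Equation (\ref{KP}) is invariant under $y\mapsto-y$. So Proposition \ref{exist} also provides a nonzero $\tilde Q\in\OO[\p]$ with
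\[
(-\p_y-\p^2-u)\tilde Q=\tilde Q(-\p_y-\p^2).
\]
Its formal adjoint $Q\in\OO[\p]$ satisfies $QH=H_0Q$. Hence $QP\in\II(0)$, and Lemma \ref{intertwine} gives
\begin{equation}\label{QP}
QP=h(\p),\qquad 0\ne h\in K_0[z].
\end{equation}

\emph{The $t$-flow.} Put
\[
M:=\p_t-\p^3-\tfrac32u\p-\tfrac34u_x-\tfrac32\sigma_{xy},\qquad M_0:=\p_t-\p^3.
\]
Equation (\ref{potKP}) is the usual zero curvature condition $[H,M]=0$. Therefore $\tilde P:=MP-PM_0$, which belongs to $\OO[\p]$, lies in $\II(u)$. Its order is at most $n+1$. The coefficient of $\p^{n+1}$ is $-3p_1'-\frac32u$, which vanishes by (\ref{p1}). The coefficient of $\p^n$ is
\[
-3p_1''-3p_2'-\tfrac32up_1-\tfrac34u_x-\tfrac32\sigma_{xy}
=-\tfrac32(\p^2+\p_y)(p_1+\sigma')=0,
\]
where we used $2p_2'=Hp_1$ and then (\ref{p1}). By minimality of $n$ we conclude that $\tilde P=0$.

\emph{The space $V$.} Choose a point $(x_0,y_0,t_0)$ near which the coefficients of all these operators are holomorphic and the leading coefficient of $h$ does not vanish. The local solutions of $Pf=0$ form a rank $n$ bundle over the $(y,t)$-space. Since $PH_0=HP$ and $PM_0=MP$, the commuting operators $H_0$ and $M_0$ define a flat connection on it. There is thus a basis $f_1,\dots,f_n$ of solutions with
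\[
\p_yf_j=\p^2f_j,\qquad \p_tf_j=\p^3f_j.
\]
By (\ref{QP}), each $f_j(\cdot,y_0,t_0)$ is an exponential polynomial. The two equations determine all Taylor coefficients of $f_j$ in $(y,t)$, so $f_j=e^{y\p^2+t\p^3}g_j$ for exponential polynomials $g_j(x)$. By (\ref{p1}),
\[
\p\log\Wr(f_1,\dots,f_n)=-p_1=\sigma'-c.
\]
Thus $u=u_{V_0}$ for $V_0=\spn\{g_j\}$, first locally and then on all of $\Cn\times\Omega$ by analytic continuation. Reduction of $V_0$ gives $V$.
\end{proof}

\section{Real regular solutions}

\subsection{From two flows to the whole hierarchy}

Let $h$ be a real monic polynomial of degree $N$. Let $\EE_h$ be the space of real solutions of $h(\p)f=0$, and let $B:=\p|_{\EE_h}$. The \emph{big cell} of $\Gr_n(\EE_h)$ consists of the subspaces $Y$ with $\tau_Y(\mathbf 0)\neq0$. For such a $Y$, with basis $f_1,\dots,f_n$, and for $g\in\mathrm{End}(\EE_h)$, put
\[
m(g,Y):=\frac{\Wr(gf_1,\dots,gf_n)(0)}{\Wr(f_1,\dots,f_n)(0)} .
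\]
The group $G:=\exp\Rn[B]$ is the identity component of the group of units of $\Rn[B]$. It consists of the positive multiples of the real flows $e^{\xi(\tb,B)}$. We write $Y(x,y):=e^{xB+yB^2}Y$.

We use the strong maximum principle \cite{Ni} in the following form. Let $u$ be real and smooth on $\Rn^2$, and let $\psi\ge0$ be a smooth solution of $(\pm\p_y-\p^2-u)\psi=0$ on $\Rn^2$. If $\psi(0,0)=0$, then $\psi(x,0)=0$ for all $x$.

\begin{lemma}\label{propagate}
If the orbit $\{Y(x,y):(x,y)\in\Rn^2\}$ lies in a compact subset of the big cell, then $\tau_Y(\tb)\ne0$ for all real $\tb$.
\end{lemma}

\begin{proof}
Call a subset of the big cell \emph{admissible} if it is compact and invariant under the $x$- and $y$-flows. The closure of the given orbit is admissible. Fix $z_0>0$ larger than every real root of $h$. We claim that if $X$ is admissible and $z\ge z_0$, then so are $(z-B)^{\pm1}X$.

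The function $m_\pm(z,Y):=m\big((1-B/z)^{\pm1},Y\big)$ is continuous on $[z_0,\infty]\times X$, and equals $1$ at $z=\infty$. We must show that it has no zero. Suppose it has one, and let $z$ be the largest value for which this happens. Then $m_\pm(z,\cdot)\ge0$ on $X$, with equality at some $Y$. Consider
\[
\psi_\pm(x,y):=e^{\pm(zx+z^2y)}\,m_\pm\big(z,Y(x,y)\big)\ \ge 0.
\]
These functions satisfy
\begin{equation}\label{heat}
(\pm\p_y-\p^2-u_Y)\psi_\pm=0.
\end{equation}
For the upper sign this follows from (\ref{wr}) and the relation $HP_Y=P_YH_0$ in the proof of Proposition \ref{unique}, which did not use reducedness. In terms of Hirota derivatives it reads
\[
(D_y-D_x^2)\big(e^{zx+z^2y}\tau_{(z-B)Y}\big)\cdot\tau_Y=0.
\]
For the lower sign, replace $Y$ by $(z-B)^{-1}Y$, multiply both arguments by $e^{-zx-z^2y}$, and interchange them.

Since $X$ lies in the big cell, $u_Y$ is smooth on $\Rn^2$. The maximum principle gives $\psi_\pm(x,0)\equiv0$. But $\psi_\pm(x,0)$ is a nowhere vanishing multiple of the Wronskian of a basis of $(z-B)^{\pm1}Y$, which cannot vanish identically. This proves the claim.

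For distinct $z_1,\dots,z_N>z_0$, the elements $(z_i-B)^{-1}$ are a basis of $\Rn[B]$. So the map $(z_1,\dots,z_N)\mapsto\prod_i(z_i-B)\in G$ is a submersion there. The subgroup generated by the $z-B$, $z\ge z_0$, is therefore open, and equals $G$. Hence $gX$ lies in the big cell for every $g\in G$.
\end{proof}

\subsection{The spectrum and the Pl\"ucker coordinates}

\begin{lemma}\label{TNN}
Let $V$ be reduced and have a real basis, and suppose $\tau_V(\tb)\ne0$ for all real $\tb$. Then $h_V$ has simple real roots $\beta_1<\dots<\beta_N$. The nonzero maximal minors of the matrix $C$ of a real basis $f_i=\sum_jC_{ij}e^{\beta_jx}$ all have the same sign.
\end{lemma}

\begin{proof}
Take $h=h_V$, and regard $V$ as a point of $\Gr_n(\EE_h)$. By hypothesis $m(g,V)\ne0$ for all $g\in G$. For a root $\beta$ of $h$, put $q_\beta:=h/(z-\beta)$. On the complexification of $\EE_h$,
\[
q_\beta(B)f=\varphi_\beta(f)\,e^{\beta x},
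\]
where $\varphi_\beta$ is a linear form. By minimality of $h$, it does not vanish on $V$.

Let $\Pi$ be the projection onto $V$ along the functions that vanish to order at least $n$ at $0$. Then $m(g,V)=\det(\Pi g|_V)$. For roots $\beta,\beta'$, put $\omega(\beta,\beta'):=\varphi_\beta(\Pi e^{\beta'x})$. By Cramer's rule, this is a nonzero multiple of
\[
\Wr(f_1,\dots,f_{n-1},e^{\beta'x})(0),
\]
where $f_1,\dots,f_{n-1}$ is a basis of $V\cap\ker\varphi_\beta$. Replacing $V$ by a translate $e^{x_0B}V$ preserves the hypotheses, and moves the point of evaluation to $x_0$. Since $e^{\beta'x}\notin V$, the Wronskian is not identically zero. We may therefore assume that any one chosen $\omega(\beta,\beta')$ is nonzero.

Suppose $\beta$ is a multiple real root. Then $q_\beta(B)^2=0$, so $g_s:=1+s\,q_\beta(B)\in G$ for all real $s$. But $m(g_s,V)=1+s\,\omega(\beta,\beta)$, which has a real zero when $\omega(\beta,\beta)\neq0$. This is a contradiction.

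Suppose $\beta$ is not real. For $s\in\Cn$, put $g_s:=1+s\,q_\beta(B)+\bar s\,q_{\bar\beta}(B)\in\Rn[B]$. It is a unit unless $1+s\,q_\beta(\beta)=0$. By connectedness it lies in $G$ for all but at most one $s$. Since $g_s-1$ has rank at most two,
\[
m(g_s,V)=|1+s\,\omega(\beta,\beta)|^2-|s|^2\,|\omega(\beta,\bar\beta)|^2 .
\]
When $\omega(\beta,\bar\beta)\neq0$, this vanishes for all nonzero $1/s$ on a circle of positive radius. This is again a contradiction.

So the roots are real and simple, and $G$ is the group of positive diagonal matrices $\mathrm{diag}(g_j)$ in the basis $\{e^{\beta_jx}\}$. By the Cauchy--Binet formula,
\begin{equation}\label{CB}
\Wr(gf_1,\dots,gf_n)(0)=\sum_{|I|=n}\det(C_I)\prod_{\substack{i,j\in I\\ i<j}}(\beta_j-\beta_i)\prod_{j\in I}g_j .
\end{equation}
This has constant sign on $G$. Take $g_j=s$ for $j\in I$ and $g_j=1$ otherwise, and let $s\to\infty$. Each nonzero $\det(C_I)$ is seen to have that sign.
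\end{proof}

\subsection{Regularity at one time}

It remains to remove the compactness hypothesis from Lemma \ref{propagate}. We use a rescaling argument, choosing the points by the doubling device of \cite{PQS}.

\begin{lemma}\label{compact}
Let $Y\in\Gr_n(\EE_h)$, $0<n<N$. If $Y(x,y)$ lies in the big cell for all $(x,y)\in\Rn^2$, then the orbit lies in a compact subset of the big cell.
\end{lemma}

\begin{proof}
Identify $\EE_h$ with $\Rn^N$ by $f\mapsto(f^{(a)}(0))_{0\le a<N}$. Then $B$ is the companion matrix of $h$, and the big cell does not depend on $h$. A point $Y$ of the big cell has a unique basis $f_0,\dots,f_{n-1}$ with $f_i^{(a)}(0)=\delta_{ai}$ for $a<n$. Put
\[
\rho(Y):=\max_{0\le i<n\le a<N}\big|f_i^{(a)}(0)\big|^{1/(a-i)} .
\]
The numbers $f_i^{(a)}(0)$ appearing here are the affine coordinates on the cell, so the sets $\{\rho\le c\}$ are compact. For $\mu>0$, the rescaled space $Y^\mu:=\{f(x/\mu):f\in Y\}$ is associated with the polynomial $\mu^{-N}h(\mu z)$. It satisfies
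\[
\rho(Y^\mu)=\rho(Y)/\mu,\qquad Y^\mu(x,y)=\big(Y(x/\mu,y/\mu^2)\big)^\mu .
\]

Suppose that the continuous function $\rho(p):=\rho(Y(p))$ is unbounded on $\Rn^2$. For each $j\ge1$ there is then a point $p_j$ such that
\[
\mu_j:=\rho(p_j)\ge j,\qquad \rho(p)\le2\mu_j\quad\text{for}\quad|p-p_j|\le j/\mu_j .
\]
To find it, start at a point where $\rho\ge j$. As long as the second condition fails, move to a point that violates it. The steps have lengths at most $1,\frac12,\frac14,\dots$, while $\rho$ at least doubles at each step. Since $\rho$ is bounded on compact sets, the process stops.

Put $Y_j:=Y(p_j)^{\mu_j}$. Then $\rho(Y_j)=1$, and $\rho(Y_j(p))\le2$ for $|p|\le j$. The associated polynomials tend to $z^N$. A subsequence of the $Y_j$ therefore converges to some $Y_\infty\in\Gr_n(\EE_{z^N})$, with $\rho(Y_\infty)=1$ and with its whole orbit in $\{\rho\le2\}$. By Lemma \ref{propagate}, $\tau_{Y_\infty}$ has no real zeros.

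Reduction of $Y_\infty$ gives a reduced space $V$ of polynomials whose $\tau$-function has no real zeros. By Lemma \ref{TNN}, $h_V$ divides $z$. Since $1\notin V$, we have $V=0$. Each step of the reduction differentiates a space containing $1$, so $Y_\infty$ is the space of all polynomials of degree less than $n$. But then $\rho(Y_\infty)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{regular}
Let $V\neq0$ be reduced, and let $t_0\in\Rn$. The following are equivalent.
\begin{enumerate}
\item[(a)] $u_V(x,y,t_0)$ is real and has no singularities for $(x,y)\in\Rn^2$.
\item[(b)] $V$ has a basis $f_i=\sum_{j=1}^NC_{ij}e^{\beta_jx}$, where $\beta_1<\dots<\beta_N$ are real and $C$ is a real matrix whose maximal minors are all nonnegative.
\item[(c)] A constant multiple of $\tau_V(\tb)$ is positive for all real $\tb$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{CB}), (b) implies (c), and clearly (c) implies (a).

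Assume (a). The complex conjugate of $V$ is reduced, and gives the same function at $t=t_0$. By Proposition \ref{unique} it equals $V$, so $V$ has a real basis. Put $Y:=e^{t_0B^3}V$. For each $y$, the function $\tau_V(\cdot,y,t_0)$ is a Wronskian of linearly independent functions, and so is not identically zero. Any real zero of it would be a pole of $u_V$. Hence $Y(x,y)$ lies in the big cell for all real $(x,y)$. Lemmas \ref{compact} and \ref{propagate} show that $\tau_V(\tb)\ne0$ for all real $\tb$. Lemma \ref{TNN} then gives (b), after changing the sign of $f_1$ if necessary.
\end{proof}

Combining Theorems \ref{main} and \ref{regular} gives the following.

\begin{corollary}
Let $\tau\not\equiv0$ be entire in $(x,y,t)$ and an exponential polynomial in $x$ for each $(y,t)$. Suppose that $u=2\p_x^2\log\tau$ is a nonzero solution of (\ref{KP}), and is real and nonsingular on the real $(x,y)$-plane at one real time. Then $u$ is a soliton from the totally nonnegative Grassmannian. In particular, it is nonsingular at all real times.
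\end{corollary}

\section{Concluding remarks}

The subquotient construction of \cite{BFH} has been shown to give every solution of the KP equation whose $\tau$-function is an exponential polynomial in $x$. These solutions are parametrized bijectively by reduced spaces, and each extends to a solution of the whole hierarchy. Nongeneric solutions of the rank-1 condition give no further $\tau$-functions, up to gauge equivalence. We have classified these $\tau$-functions, and have not classified the non-minimal matrices that represent them.

Section 4 depends on the maximum principle for the heat operator. It does not apply to the KP-I real form, where $y$ is imaginary and nonsingular rational solutions exist. The BKP equation also behaves differently: there, positivity of $\tau$ in the first three flow variables does not force nonnegativity of its coefficients \cite{HHL}.

\appendix
\section{Appendix: Proof that the frequencies are constant}

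We prove Lemma \ref{constant}. For each $m$, consider the set of $(y,t)$ at which $\tau,\p\tau,\dots,\p^m\tau$ are linearly dependent as functions of $x$. It is the closed set on which their Wronskian vanishes for all $x$. These sets cover $\Omega$, so by Baire's theorem one of them has an interior point. Take the least such $m$.

On a smaller polydisc, Cramer's rule gives an equation $\p^m\tau=\sum_{j<m}a_j(y,t)\p^j\tau$ with holomorphic $a_j$. Shrinking again, we may assume that its characteristic roots are holomorphic and have constant multiplicities. Thus
\[
\tau=\sum_\lambda p_\lambda(x)e^{\lambda x},\qquad 0\neq p_\lambda\in K[x],
\]
where $\lambda$ runs over a finite set of holomorphic functions of $(y,t)$. These generate a free abelian group, on which we fix a total order compatible with addition. The functions $x^je^{\lambda x}$, with $\lambda$ in this group, are linearly independent over $K$. After dividing $\tau$ by an exponential, we may assume that its least frequency is $0$.

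Let $\DD:=D_x^4+3D_y^2-4D_xD_t$. A direct computation gives
\[
4u_t-6uu_x-u_{xxx}-6\sigma_{xyy}=-\p\big(\tau^{-2}\,\DD\,\tau\cdot\tau\big).
\]
Equation (\ref{KP}) says that the $x$-derivative of the left side is zero. Hence
\begin{equation}\label{bil}
\DD\,\tau\cdot\tau=(c_0+c_1x)\tau^2,\qquad c_0,c_1\in K.
\end{equation}
The terms of frequency $0$ give $\DD\,p_0\cdot p_0=(c_0+c_1x)p_0^2$. Comparing degrees in $x$ shows that $c_1=0$, which proves (\ref{potKP}).

Suppose that some frequency of $\tau$ is not constant, and let $\lambda>0$ be the least such. It is not a sum of two positive frequencies of $\tau$, since both would be smaller and hence constant. The terms of frequency $\lambda$ in (\ref{bil}) therefore give
\[
\DD\,p_0\cdot\big(p_\lambda e^{\lambda x}\big)=c_0\,p_0\,p_\lambda e^{\lambda x}.
\]
Let $d:=\deg p_0+\deg p_\lambda$, and let $a\neq0$ be the leading coefficient of $p_0p_\lambda$. The coefficient of $x^{d+2}e^{\lambda x}$ on the left is $3a\lambda_y^2$, so $\lambda_y=0$. The coefficient of $x^{d+1}e^{\lambda x}$ is then $-4a\lambda\lambda_t$, so $\lambda_t=0$. Thus $\lambda$ is constant, a contradiction. All frequencies are therefore constant, and $\tau\in R$ for the group $\Lambda$ that they generate. \hfill{\bf Q.E.D.}

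\begin{thebibliography}{99}

\bibitem{AFMS} D.~Agostini, C.~Fevola, Y.~Mandelshtam and B.~Sturmfels, ``KP solitons from tropical limits'', arXiv:2101.10392.

\bibitem{BFH} F.~Balogh, T.~Fonseca and J.~Harnad, ``Finite dimensional KP $\tau$-functions I. Finite Grassmannians'', arXiv:1403.5835.

\bibitem{BPP} M.~Boiti, F.~Pempinelli and A.~K.~Pogrebkov, ``Extended resolvent of heat operator with multisoliton potential'', arXiv:1203.4665.

\bibitem{BPPP} M.~Boiti, F.~Pempinelli, A.~K.~Pogrebkov and B.~Prinari, ``On the equivalence of different approaches for generating multisoliton solutions of the KPII equation'', arXiv:0911.1675.

\bibitem{FM} C.~Fevola and Y.~Mandelshtam, ``Hirota varieties and rational nodal curves'', arXiv:2203.00203.

\bibitem{GK1} M.~Gekhtman and A.~Kasman, ``Integrable systems and rank one conditions for rectangular matrices'', arXiv:math-ph/0408038.

\bibitem{GK2} M.~Gekhtman and A.~Kasman, ``On KP generators and the geometry of the HBDE'', arXiv:math-ph/0502012.

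\bibitem{HHL} S.~Huang, G.~Han and C.~Li, ``Degenerate Prym theta functions and the regularity of BKP solitons'', arXiv:2612.14975.

\bibitem{KW} Y.~Kodama and L.~Williams, ``The Deodhar decomposition of the Grassmannian and the regularity of KP solitons'', arXiv:1204.6446.

\bibitem{Kr1} I.~M.~Krichever, ``Rational solutions of the Kadomtsev--Petviashvili equation and integrable systems of $N$ particles on a line'', {\em Funct. Anal. Appl.} {\bf 12}, 59--61 (1978).

\bibitem{Kr2} I.~M.~Krichever, ``Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles'', {\em Funct. Anal. Appl.} {\bf 14}, 282--290 (1980).

\bibitem{Kr3} I.~Krichever, ``Integrable linear equations and the Riemann--Schottky problem'', in {\em Algebraic Geometry and Number Theory}, Progr. Math. {\bf 253}, Birkh\"auser (2006).

\bibitem{KS} I.~Krichever and T.~Shiota, ``Abelian solutions of the KP equation'', arXiv:0804.0274.

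\bibitem{Ni} L.~Nirenberg, ``A strong maximum principle for parabolic equations'', {\em Comm. Pure Appl. Math.} {\bf 6}, 167--177 (1953).

\bibitem{PQS} P.~Pol\'a\v{c}ik, P.~Quittner and Ph.~Souplet, ``Singularity and decay estimates in superlinear problems via Liouville-type theorems, I'', {\em Duke Math. J.} {\bf 139}, 555--579 (2007).

\bibitem{Sh} T.~Shiota, ``Calogero--Moser hierarchy and KP hierarchy'', {\em J. Math. Phys.} {\bf 35}, 5844--5849 (1994).

\bibitem{W} G.~Wilson, ``Collisions of Calogero--Moser particles and an adelic Grassmannian'', {\em Invent. Math.} {\bf 133}, 1--41 (1998).

\end{thebibliography}

\end{document}
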